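\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage[colorlinks,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\step}{\textup{\textsf{Step}}}
\newcommand{\try}{\textup{\textsf{Try-edge}}}
\newcommand{\samp}{\textup{\textsf{Sample-edge}}}

\title{On Sampling Edges Without Classifying Vertices or Counting Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eden and Rosenbaum showed that $\tilde O(n/\sqrt{\eps m})$ vertex, degree, and neighbor queries suffice, in expectation, to sample from a graph with $n$ vertices and $m$ edges so that every edge has probability $(1\pm\eps)/m$. We give a short, self-contained proof of this theorem. Our algorithm repeats a random walk of one or two steps, with a parameter that decreases after each failure. It does not divide the vertices into light and heavy ones, and it neither knows nor estimates $m$. It returns an edge with probability $1$, and its expected cost is $O(n/\sqrt{\eps m})$, with no logarithmic factors.
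\end{abstract}

\section{Introduction}

An algorithm that has no time to read a graph must learn about it from samples. Random edges are often more informative than random vertices, but the usual interface to a graph supplies only the latter. It lets the algorithm draw a uniform vertex, ask for the degree of a vertex, and ask for a specified neighbor of a vertex.

Eden and Rosenbaum~\cite{ER18} determined the cost of obtaining an almost uniform edge through this interface: about $n/\sqrt m$ queries. Their upper bound rests on two arguments. The first splits the vertices at a degree threshold that depends on $m$, and samples the two resulting kinds of edges by different procedures. The second finds the threshold, by running the edge-counting algorithm of Goldreich and Ron~\cite{GR08}, amplifying its success probability, and accounting for the event that the estimate is wrong. The later proofs that we know of keep the split, and they either compute an estimate of $m$ or assume that one is given.

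We show that both arguments can be dropped. The proof that remains uses the identity $\sum_v d(v)=2m$, Bernoulli's inequality, and the geometric series. It relies on no earlier result about sampling or counting.

\subsection{Results}

We use the notion of approximation from~\cite{ER18}, which constrains every edge individually.

\begin{dfn}
A distribution $P$ on a set $E$ of size $m$ is \textbf{pointwise $\eps$-close to uniform} if $|P(e)-1/m|\le\eps/m$ for every $e\in E$.
\end{dfn}

\begin{thm}\label{thm:main}
There is an algorithm that, given $n$, a parameter $0<\eps\le1$, and vertex, degree, and neighbor queries to a simple graph with $n$ vertices and an unknown number $m\ge1$ of edges, returns an edge with probability $1$. The distribution of this edge is pointwise $\eps$-close to uniform. The expected number of queries is at most $400\,n/\sqrt{\eps m}$, and the running time is linear in the number of queries.
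\end{thm}

This contains the main theorem of~\cite{ER18}, which has the same inputs but allows logarithmic factors in the cost and failure with probability $1/3$. The dependence on $n$ and $m$ is optimal by the lower bound in that paper, which we do not reprove.

\subsection{Overview of the algorithm}

Fix a parameter $\theta>0$. A \emph{step} from a vertex $v$ moves to each neighbor with probability $1/(d(v)+\theta)$, and fails with the remaining probability. An \emph{attempt} starts at a uniform vertex, takes one or two steps according to a fair coin, and returns the last edge crossed.

The last step can begin at $v$ in two ways: the attempt starts at $v$, or it arrives from a neighbor. Each neighbor moves to $v$ with probability about $1/\theta$, so the chance of being at $v$ is proportional to about $1+d(v)/\theta=(d(v)+\theta)/\theta$. The numerator cancels the factor $1/(d(v)+\theta)$ paid for leaving $v$, however large or small $d(v)$ is. As a result, every edge is returned with probability $1/(n\theta)$, up to a relative error of $2m/\theta^2$.

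The best choice would be $\theta\approx\sqrt{m/\eps}$, but $m$ is unknown. We therefore use $\theta\approx n/(\eps t)$ in the $t$-th attempt and stop at the first success. Early attempts are very accurate but rarely succeed. Their success probabilities add up to a constant at about the time when $\theta$ reaches the desired value. Later attempts are less accurate, but the probability of reaching them decays exponentially.

\subsection{Related work}

\textbf{Sampling edges.} Kaufman, Krivelevich, and Ron~\cite{KKR04} gave a sampler whose guarantee covers most edges. The closest work to ours is~\cite{ER18}, from which we take the idea of a walk of length one or two, and which also has a per-edge probability of order $1/(n\theta)$ with relative error of order $m/\theta^2$. Eden, Ron, and Rosenbaum~\cite{ERR19} used longer walks for graphs of bounded arboricity. T\v{e}tek and Thorup~\cite{Tet20,TT22} reanalyzed those walks and obtained cost $O(n\log(1/\eps)/\sqrt m)$, with the threshold set from an estimate of $m$. Given such an estimate, Eden, Narayanan, and T\v{e}tek~\cite{ENT23} sample exactly with $O(n/\sqrt m)$ queries, by correcting the bias of heavy edges with a Bernoulli factory of Nacu and Peres~\cite{NP05}. These last two bounds depend on $\eps$ better than ours does. Adar and Levi~\cite{AL26} recently treated models with independent-set queries, again using degree classes and an estimate of $m$.

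\medskip\noindent
\textbf{Approximating the number of edges.} Eden and Seshadhri~\cite{ES26} give a streamlined account of the estimation problem studied in~\cite{GR08}. Lowering a guess for $m$ while raising the number of samples is standard there, and our schedule has the same scaling as that search. The difference is that our search produces the sample itself, so there is no estimate whose correctness must be proved.

\medskip\noindent
\textbf{Sampling from real-world networks.} The transition probability $1/(d(v)+\theta)$ is that of the random walk with uniform restarts of Avrachenkov, Ribeiro, and Towsley~\cite{ART10}; our walk fails where theirs restarts. Dasgupta, Kumar, and Sarl\'os~\cite{DKS14} also add a constant to the degrees, in order to estimate the average degree. What we contribute is the observation that two steps of this walk suffice on every graph (Lemma~\ref{lem:try}), together with the analysis of the decreasing schedule.

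\section{Preliminaries}

\paragraph{Graphs.} Throughout, $G=(V,E)$ is simple and undirected, $n=|V|$, and $m=|E|\ge1$. We write $\Gamma(v)$ for the set of neighbors of $v$ and $d(v)=|\Gamma(v)|$. Isolated vertices are allowed. Since the degrees of all vertices sum to $2m$,
\begin{equation}\label{eq:deg}
\sum_{u\in\Gamma(v)}d(u)\le 2m\qquad\text{for every }v\in V.
\end{equation}

\paragraph{Queries and Complexity.} A \emph{vertex query} returns a uniform element of $V$. A \emph{degree query} on $v$ returns $d(v)$. A \emph{neighbor query} on $(v,i)$ returns the $i$-th element of $\Gamma(v)$ in some fixed order, and fails if $i>d(v)$. For running time, we charge one unit for a query, an arithmetic operation, or a uniform draw from a range of integers.

\paragraph{Steps.} For $\theta>0$, the operation $\step(v,\theta)$ returns each neighbor of $v$ with probability $1/(d(v)+\theta)$ and otherwise fails. The algorithm only needs $\theta=N/t$ with $N$ and $t$ positive integers. In that case we query $d(v)$, draw $j$ uniformly from $\{1,\dots,t\,d(v)+N\}$, and make the neighbor query $(v,\lceil j/t\rceil)$. A step thus takes two queries and constant time.

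\section{Algorithms}

We begin with a single attempt. If one of its steps fails, the whole attempt fails.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$\try(\theta)$
\smallskip
\begin{compactenum}
\item Draw a uniform vertex $u$.
\item With probability $1/2$ set $v=u$, and otherwise set $v=\step(u,\theta)$.
\item Set $w=\step(v,\theta)$ and \textbf{return} $\{v,w\}$.
\end{compactenum}
\end{minipage}}
\end{center}

\begin{lem}\label{lem:try}
Let $p_\theta(e)$ be the probability that $\try(\theta)$ returns the edge $e$. Then $p_\theta(e)$ is a decreasing function of $\theta$, and for every $\theta>0$,
\[
\frac1{n\theta}-\frac{2m}{n\theta^3}\;\le\;p_\theta(e)\;\le\;\frac1{n\theta}\,.
\]
\end{lem}

\begin{proof}
Let $e=\{v,w\}$. The probability that $e$ is returned by a last step from $v$ to $w$ is
\begin{equation}\label{eq:arc}
\frac1{2n}\Bigg(1+\sum_{u\in\Gamma(v)}\frac1{d(u)+\theta}\Bigg)\frac1{d(v)+\theta}\,,
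\end{equation}
which decreases with $\theta$. Each term of the sum lies between $1/\theta-d(u)/\theta^2$ and $1/\theta$. By~\eqref{eq:deg}, the expression in parentheses therefore lies between $(d(v)+\theta)/\theta-2m/\theta^2$ and $(d(v)+\theta)/\theta$. As $d(v)+\theta\ge\theta$, it follows that \eqref{eq:arc} lies between $\frac1{2n}\big(\frac1\theta-\frac{2m}{\theta^3}\big)$ and $\frac1{2n\theta}$. The same holds for a last step from $w$ to $v$, and $p_\theta(e)$ is the sum of the two probabilities.
\end{proof}

The main algorithm makes independent attempts until one succeeds.

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
$\samp(n,\eps)$
\smallskip
\begin{compactenum}
\item Set $a=\lceil384/\eps\rceil$.
\item For $t=1,2,3,\dots$: run $\try(an/t)$, and if it produces an edge, \textbf{return} that edge.
\end{compactenum}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
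Let $r_t$ be the probability that the first $t-1$ attempts all fail. Put $T=n\sqrt{a/m}\ge1$ and $q=1/(2T)$. An attempt with index at least $T$ has parameter at most $an/T=\sqrt{am}$. By both parts of Lemma~\ref{lem:try}, it succeeds with probability at least
\[
m\cdot\frac{1-2/a}{n\sqrt{am}}\;=\;\frac{1-2/a}{T}\;\ge\;q.
\]
At least $t-1-T$ of the first $t-1$ attempts are of this kind, and Bernoulli's inequality gives $(1-q)^T\ge1-qT=1/2$. Hence
\begin{equation}\label{eq:tail}
r_t\;\le\;(1-q)^{t-1-T}\;\le\;2(1-q)^{t-1}.
\end{equation}

\emph{Cost.} By~\eqref{eq:tail}, the expected number of attempts is $\sum_{t\ge1}r_t\le2/q=4T$. In particular, an edge is returned with probability $1$. An attempt takes constant time and at most five queries. Since $a\le400/\eps$, the expected number of queries is at most $20T\le400\,n/\sqrt{\eps m}$.

\emph{Distribution.} The algorithm returns $e$ with probability $P(e)=\sum_{t\ge1}r_t\,p_{an/t}(e)$. Differentiating the geometric series three times gives $\sum_{t\ge1}t(t+1)(t+2)(1-q)^{t-1}=6/q^4$, so~\eqref{eq:tail} implies $\sum_{t\ge1}t^3r_t\le12/q^4=192\,T^4$. By Lemma~\ref{lem:try}, any two edges $e$ and $e'$ satisfy
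\[
|P(e)-P(e')|\;\le\;\sum_{t\ge1}r_t\,\frac{2m}{n\,(an/t)^3}\;\le\;\frac{2m}{a^3n^4}\cdot192\,T^4\;=\;\frac{384}{am}\;\le\;\frac\eps m\,.
\]
The average of $P(e')$ over $e'\in E$ is $1/m$, so $|P(e)-1/m|\le\eps/m$.
\end{proof}

\section{Discussion}

The proof is now complete, and this section is not needed for it. We explain the cancellation in Lemma~\ref{lem:try} by reversing the walk. The explanation also covers longer walks.

Suppose an attempt takes $\ell$ steps from a uniform vertex, where $\ell$ is uniform in $\{1,\dots,2k\}$. It ends with a step from $v$ to a given neighbor $w$ with probability
\[
\frac1{2kn}\sum_{\ell=1}^{2k}\ \sum_{v_1,\dots,v_\ell=v}\ \prod_{i=1}^{\ell}\frac1{d(v_i)+\theta}\,,
\]
where the inner sum is over walks in $G$ that end at $v$. After multiplication by $\theta$, the product is the probability that repeated steps from $v$ trace this walk backwards and then fail at $v_1$. The displayed quantity thus equals $1/(2kn\theta)$ times the probability that a walk from $v$ fails within $2k$ steps. By~\eqref{eq:deg}, at most $2m$ walks of length two leave any vertex, and each is followed with probability at most $1/\theta^2$. So a walk survives $2k$ steps with probability at most $(2m/\theta^2)^k$. For $k=1$ this gives the bounds of Lemma~\ref{lem:try} again.

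If $m$ is known, take $\theta=2\lceil\sqrt m\,\rceil$ and $k=\lceil\log_2(2/\eps)\rceil$. Every edge then has probability between $(1-\eps/2)/(kn\theta)$ and $1/(kn\theta)$. An attempt makes $O(1)$ queries in expectation, because each pair of steps fails with probability at least $1/2$. Repeating until success recovers the $O(kn/\sqrt m)$ bound of T\v{e}tek and Thorup~\cite{TT22}, also without degree classes.

Eden, Narayanan, and T\v{e}tek~\cite{ENT23} asked whether their exact sampler can do without an estimate of $m$. Theorem~\ref{thm:main} achieves their query bound without one for every fixed $\eps>0$, but our argument does not reach the exact case.

\begin{que}[\cite{ENT23}]
When only $n$ is known, do $O(n/\sqrt m)$ expected queries suffice to produce an exactly uniform edge?
\end{que}

\end{document}
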